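\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\dist}{\mathsf{d}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\hS}{\widehat{\Sigma}}

\title{Coresets for Geometric Intersection Graphs without Separators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bandyapadhyay, Fomin, and Inamdar [SoCG'23] proved that $(k,z)$-clustering has coresets of size $\epsilon^{-\Oh(z\log z)}k\log^2k$ in every graph metric that is locally Euclidean and has planar spanners. Weighted unit-disk and unit-square graphs are the main examples. Their proof builds a centroid set from a recursive decomposition by shortest-path separators, feeds it to a general coreset framework, and then shrinks the coreset iteratively.

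We give a short proof that needs none of these steps. Since $K_5$ is not planar, no five balls of such a graph can be shattered with a constant additive margin. A halving argument and a grid turn this fact into a small net for truncated distances, and one round of importance sampling then gives a coreset. The proof uses weaker hypotheses and lowers the exponent of $1/\epsilon$ to $2z+2$, up to logarithmic factors. It also recovers the centroid set theorem of the original paper, with a better bound.
\end{abstract}

\section{Introduction}

A standard way to cluster a large data set is to replace it first by a small weighted sample on which all solutions cost about the same as before. This paper is about such samples in the shortest-path metrics of geometric graphs.

\medskip\noindent\textbf{$(k,z)$-clustering.} The input is a finite set $P$ in a metric space $(V,\dist)$, together with positive integers $k$ and $z$. A \emph{solution} is a nonempty set $S\subseteq V$ of at most $k$ centers. We write
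\[
\cost(p,S)=\dist(p,S)^z,\qquad \cost(S)=\sum_{p\in P}\cost(p,S),
\]
where $\dist(p,S)=\min_{s\in S}\dist(p,s)$. Minimizing $\cost(S)$ is the $k$-median problem for $z=1$ and the $k$-means problem for $z=2$.

\begin{definition}[$\epsilon$-Coreset]
A set $Y\subseteq V$ with positive weights $\omega$ is an $\epsilon$-coreset for $P$ if every solution $S$ satisfies
$\bigl|\sum_{q\in Y}\omega(q)\cost(q,S)-\cost(S)\bigr|\le\epsilon\cdot\cost(S)$.
\end{definition}

In general metrics, the size of a coreset must grow with the size of the input \cite{BBH}. This dependence disappears in graphs that exclude a fixed minor \cite{BJKW,CSS}. Unit-disk graphs (UDGs) and unit-square graphs (USGs) exclude no minor, because they contain arbitrarily large cliques. Bandyapadhyay, Fomin, and Inamdar \cite{BFI} showed that they have coresets of size independent of $|P|$ nonetheless, and derived this from a general theorem about graphs with two geometric properties. Our purpose is to prove that theorem simply.

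\subsection{Our Results}

Let $G=(V,E)$ be a finite connected graph with edge weights $w$ and shortest-path metric $\dist$. Fix constants $c_1,c_2,c_3,c_4>0$ and $\alpha\ge1$.\footnote{The proof in \cite{BFI} also needs positive constants: it divides by $c_3$ and uses grids finer than $c_1$.} The constants hidden by $\Oh(\cdot)$ depend on these five numbers only. Logarithms are binary.

\medskip\noindent\textbf{Canonical geometric properties.}
\begin{enumerate}
\item[(1)] \textsl{Locally Euclidean.} The vertices can be mapped to the plane so that the following holds, where $|uv|$ is the Euclidean distance between the images of $u$ and $v$. Distinct vertices with $|uv|\le c_1$ are adjacent. Every edge $uv$ satisfies $|uv|\le c_2$ and $c_3|uv|\le w(uv)\le c_4|uv|$.
\item[(2)] \textsl{Planar Spanner.} Some planar spanning subgraph $H$ of $G$ satisfies $\dist_H(u,v)\le\alpha\cdot\dist(u,v)$ for all $u,v\in V$.
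\end{enumerate}
In \cite{BFI} it is further assumed that each edge is a shortest path and that each induced subgraph has a planar spanner. We need neither assumption.

\begin{theorem}[Informal]\label{thm:informal}
If $G$ satisfies (1) and (2), then for fixed $z$ and any $P\subseteq V$, an $\epsilon$-coreset of size $\Oh(\epsilon^{-\Oh(z)}k\log^2k)$ can be computed in randomized polynomial time.
\end{theorem}

The precise statement is Theorem~\ref{thm:coreset}. It implies the main theorem of \cite{BFI} (Theorems~1 and~3 there), whose bound for failure probability $\delta$ is $\Oh(\epsilon^{-\Oh(z\log z)}k\log^2k\log^3(1/\delta))$. The Centroid Set Theorem of \cite{BFI} follows as well (Corollary~\ref{cor:centroid}). For UDGs and USGs our argument works even without a spanner, so the construction of planar spanners for USGs in \cite{BFI} is not needed for coresets.

\subsection{General overview of the methods}

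The geometric task is to sort all possible centers into few classes, so that centers in one class have nearly the same distances to a given list of points. In \cite{BFI} the classes are described explicitly, through rounded distances to landmarks on separator paths. They are then reconciled with two other constructions for shorter distances. We only count the classes, and this takes much less work.

Suppose that five balls are shattered by vertices. Joining their centers by shortest paths through the shattering vertices gives a drawing of $K_5$, in which two independent edges must meet. In a planar graph, exchanging the ends of these two paths gives a contradiction. In our graph we route the paths through the spanner. This lengthens them by a constant factor, but the exchange takes place at a single vertex, so it only pays for one detour on each path. Hence five balls cannot be shattered \emph{with a constant additive margin}. A halving argument converts this into a bound on the number of classes. At large scales the margin is negligible, and at small scales a grid does the job.

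The probabilistic task is to turn the classes into a coreset. We write the cost of a point, up to a small relative error, as a combination of two truncated costs and a term that is constant on each cluster of an approximate solution. Textbook uniform convergence handles the truncated costs, and a Chernoff bound handles the last term. Uniform convergence only asks for the number of classes with respect to the \emph{sample}, so $|P|$ never enters the bound.

Besides the Chernoff bound, we quote three results: an approximation algorithm, a uniform convergence inequality, and the topological form of the non-planarity of $K_5$ (Propositions~\ref{prop:approx}--\ref{prop:k5}). Everything else is proved here.

\medskip\noindent\textbf{Related work.} The only earlier proof of the theorem that we know is the one in \cite{BFI}. It relies on the framework of Cohen-Addad, Saulpic, and Schwiegelshohn \cite{CSS} and on the iterative size reduction of Braverman et al.\ \cite{BJKW}. Cohen-Addad et al.\ \cite{CDRSS} later obtained coresets of size nearly linear in $k$ whenever metric balls have bounded VC-dimension. Their result does not apply under (1) and (2), where this dimension can be unbounded (see Section~\ref{sec:large}). Huang et al.\ \cite{HJLW} met a similar obstacle in doubling metrics and overcame it by perturbing the distances.

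Our ingredients have the following origins. The exchange argument is that of Chepoi, Estellon, and Vax\`es \cite{CEV} for planar graphs. It was extended to unweighted UDGs and related graphs in \cite{ACM,DKP,CGL}. The halving argument is the disambiguation of partial concept classes by Alon, Hanneke, Holzman, and Moran \cite{AHHM}, which is close to the covering bound of \cite{ABCH} for the fat-shattering dimension. Nets at the smallest relevant scale are used in \cite{CSS,BFI}. Our sampling distribution is a variant of sensitivity sampling \cite{LS,FL}. Subtracting the cost of the nearest approximate center and treating distant solutions separately are established devices; see \cite{FL,HV,CSS} and, recently, \cite{PSSW}. What we add is the observation that a planar spanner preserves the exchange argument up to an additive margin, and that this alone replaces the separator machinery.

\section{Coresets for Geometric Graphs}

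For $\theta>0$, define the \emph{truncated distance} $\dist_\theta(p,S)=\min\{\dist(p,S),\theta\}$. All that we need to know about $G$ is contained in the next theorem, which is proved in Section~\ref{sec:net}.

\begin{theorem}[Net Theorem]\label{thm:net}
Let $G$ satisfy (1) and (2). Let $(p_1,\theta_1),\dots,(p_m,\theta_m)\in V\times\real_{>0}$ and $0<\xi\le1/2$. There are a set $\bbC\subseteq V$ of size $\exp(\Oh(\log^2(m/\xi)))$ and a map $\rho:V\to\bbC$ such that, for every nonempty $S\subseteq V$ and every $i$,
\[
\bigl|\dist_{\theta_i}(p_i,S)-\dist_{\theta_i}(p_i,\rho(S))\bigr|\le\xi\theta_i .
\]
\end{theorem}

We combine it with two standard facts.

\begin{proposition}[\cite{GT}]\label{prop:approx}
In any finite metric, one can compute in polynomial time a solution $A$ with $\cost(A)\le\gamma\cdot\cost(S)$ for all solutions $S$, where $\gamma=(12z)^z$.
\end{proposition}

Indeed, local search on $P$ approximates the minimum of $\cost(\cdot)^{1/z}$ over centers in $P$ within a factor $6z$ in polynomial time \cite{GT}. Moving each center to its nearest point of $P$ at most doubles the distances.

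\begin{proposition}[Pollard \cite{Pollard}; see {\cite[Theorem 29.1]{DGL}}]\label{prop:pollard}
Let $\mathcal F$ be a family of functions from a finite set $P$ to $[0,1]$, and let $\tau>0$. Suppose that for every $N$ points of $P$ there are at most $M$ members of $\mathcal F$ such that each $F\in\mathcal F$ differs from one of them by less than $\tau/8$ at all $N$ points. If $q_1,\dots,q_N$ are independent samples from a distribution $\mu$ on $P$, then
\[
\Pr\Bigl[\,\sup_{F\in\mathcal F}\Bigl|\frac1N\sum_{j=1}^N F(q_j)-\mathbb E_\mu F\Bigr|>\tau\Bigr]\le 8M e^{-N\tau^2/128}.
\]
\end{proposition}

\begin{theorem}\label{thm:coreset}
Let $G$ satisfy (1) and (2), let $P\subseteq V$, let $k,z$ be positive integers, and let $0<\epsilon,\delta\le1/2$. A polynomial-time algorithm computes a positively weighted subset of $P$ of size
\[
(2z)^{\Oh(z)}\cdot\epsilon^{-2z-2}\cdot k\bigl(\log^2(k/\epsilon)+\log(1/\delta)\bigr)
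\]
that is an $\epsilon$-coreset for $(k,z)$-clustering on $P$ with probability at least $1-\delta$.
\end{theorem}

Since $(2z)^{\Oh(z)}\le\epsilon^{-\Oh(z\log 2z)}$ and $\log^2(k/\epsilon)=\Oh(\epsilon^{-1}\log^2 2k)$, this is within the bound of \cite{BFI}.

\begin{proof}
\textbf{The algorithm.} Compute $A\subseteq P$ by Proposition~\ref{prop:approx}. Let $a(p)$ be a center of $A$ nearest to $p$, and let $P_a=\{p\in P:a(p)=a\}$. Discard the centers with empty clusters. If $\cost(A)=0$, return $A$ with weights $|P_a|$. Otherwise put
\[
\sigma(p)=\cost(p,A)+\frac{\cost(A)}{k\,|P_{a(p)}|},\qquad W=\sum_{p\in P}\sigma(p)\le2\,\cost(A).
\]
For a sufficiently large constant $C$, set
\[
\eta=\frac{\epsilon}{8z},\qquad \tau=\frac{\epsilon\,\eta^z}{20\gamma},\qquad \Lambda=\log^2\frac k\tau+\log\frac1\delta,\qquad N=\lceil Ck\Lambda/\tau^2\rceil .
\]
Then $N$ is within the stated size bound. If $N\ge|P|$, return $P$. Otherwise draw $q_1,\dots,q_N$ independently from the distribution $\mu(p)=\sigma(p)/W$, and give each draw the weight $W/(N\sigma(q_j))$. The weights of repeated draws are added.

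\medskip\noindent\textbf{Splitting the cost.} Let $\theta(p)=\sigma(p)^{1/z}/\eta$, so that $\dist(p,a(p))\le\eta\,\theta(p)$. For a solution $S$, define
\[
f_S(p)=\dist_{\theta(p)}(p,S)^z,\qquad g_S(p)=\dist_{\theta(p)}(a(p),S)^z,\qquad h_S(p)=\dist(a(p),S)^z .
\]

\begin{claim}\label{cl:split}
For all $p$ and $S$, we have $\bigl|\cost(p,S)-\bigl(f_S(p)-g_S(p)+h_S(p)\bigr)\bigr|\le\frac\epsilon4\,\cost(p,S)$.
\end{claim}
\begin{proof}
Write $x=\dist(p,S)$, $y=\dist(a(p),S)$, $\theta=\theta(p)$, and $u=\max\{x,y\}$. The left side equals
\[
\bigl|\max\{x^z-\theta^z,0\}-\max\{y^z-\theta^z,0\}\bigr| ,
\]
which is zero if $u\le\theta$. Otherwise $|x-y|\le\eta\theta\le\eta u$, so the left side is at most $|x^z-y^z|\le z\eta u^z$. In this case also $x^z\ge(1-\eta)^zu^z\ge u^z/2$. The claim follows from $2z\eta=\epsilon/4$.
\end{proof}

For $f:P\to\real$, let $\Sigma f=\sum_{p\in P}f(p)$, and let $\hS f=\frac WN\sum_{j}f(q_j)/\sigma(q_j)$ be its weighted sum over the sample.

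\begin{claim}\label{cl:sample}
With probability at least $1-\delta$, every solution $S$ satisfies
\[
|\hS f_S-\Sigma f_S|\le\tau\eta^{-z}W,\qquad |\hS g_S-\Sigma g_S|\le\tau\eta^{-z}W,\qquad |\hS h_S-\Sigma h_S|\le\tau\,\Sigma h_S .
\]
\end{claim}
\begin{proof}
The function $F_S(p)=f_S(p)/\theta(p)^z$ takes values in $[0,1]$, and
\[
\hS f_S-\Sigma f_S=\eta^{-z}W\Bigl(\frac1N\sum_jF_S(q_j)-\mathbb E_\mu F_S\Bigr).
\]
Given any $N$ points $p_j\in P$, apply Theorem~\ref{thm:net} to the pairs $(p_j,\theta(p_j))$ with $\xi=\tau/(10z)$. As $x\mapsto x^z$ is $z$-Lipschitz on $[0,1]$, the functions $F_S$ and $F_{\rho(S)}$ differ by at most $\tau/10$ at these points. There are at most $|\bbC|^k$ sets $\rho(S)$. So Proposition~\ref{prop:pollard} applies, and since $z\le1/\tau$ we can take
\[
\log M=\Oh\bigl(k\log^2(Nz/\tau)\bigr)=\Oh\bigl(k(\Lambda+\log^2C)\bigr).
\]
The first inequality therefore fails for some $S$ with probability at most $8Me^{-Ck\Lambda/128}$, which is at most $\delta/3$ for large $C$. The same argument with the pairs $(a(p_j),\theta(p_j))$ proves the second inequality.

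For the third, note that a draw from $P_a$ has weight at most $2k|P_a|/N$. So the total weight drawn from $P_a$ has mean $|P_a|$ and is a sum of $N$ independent variables in $[0,2k|P_a|/N]$. By the Chernoff bound, it lies in $(1\pm\tau)|P_a|$ for all $a$, except with probability $2ke^{-\tau^2N/(6k)}\le\delta/3$. This suffices, because $h_S$ is nonnegative and constant on each $P_a$.
\end{proof}

\noindent\textbf{Adding up the errors.} Assume the event of Claim~\ref{cl:sample} and fix $S$. Let $c=\cost(S)$, and let $\hat c$ be the weighted cost of the sample. We have $W\le2\gamma c$. The triangle inequality gives $\Sigma h_S\le2^{z-1}(\cost(A)+c)\le\eta^{-z}\gamma c$. Hence the three errors in Claim~\ref{cl:sample} total at most $5\gamma\tau\eta^{-z}c=\epsilon c/4$. Summing Claim~\ref{cl:split} over $P$ and over the sample, we get
\[
|\hat c-c|\le\frac\epsilon4(\hat c+c)+\frac\epsilon4c\le\frac14|\hat c-c|+\frac{3\epsilon}4c .
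\]
Thus $|\hat c-c|\le\epsilon c$.
\end{proof}

The proof above does not pass through centroid sets. For completeness, we show that the Net Theorem provides them too. The following implies \cite[Theorem 2]{BFI}, where the size bound is $\exp(\Oh(\log^2|X|+z^{16}\epsilon^{-8}\log^8(z/\epsilon)\log|X|))$.

\begin{corollary}[Centroid sets]\label{cor:centroid}
Let $G$ satisfy (1) and (2), let $X\subseteq V$, and let $A$ be a solution. For $0<\epsilon\le1/2$, put $T=10z/\epsilon$ and $\epsilon'=\epsilon/(z\log(z/\epsilon))$. There is a set $\bbC\subseteq V$ of size $\exp(\Oh(\log^2|X|+z^2\log^2(z/\epsilon)))$ with the following property. For every solution $S$ there is a solution $\tilde S\subseteq\bbC$ such that
\[
|\cost(p,S)-\cost(p,\tilde S)|\le\epsilon'\cost(p,A)
\]
for all $p\in X$ with $\min\{\dist(p,S),\dist(p,\tilde S)\}\le T\,\dist(p,A)$.
\end{corollary}
\begin{proof}
For $p\in X$ let $\theta_p=2T\,\dist(p,A)$. If this is zero, let $\theta_p$ be a positive number below all positive distances instead. Apply Theorem~\ref{thm:net} to the pairs $(p,\theta_p)$ with $\xi=\epsilon'/(z(2T)^z)$, and put $\tilde S=\rho(S)$. If one of $\dist(p,S)$ and $\dist(p,\tilde S)$ is at most $\theta_p/2$, then both are less than $\theta_p$, and so they differ by at most $\xi\theta_p$. When $\dist(p,A)=0$, both are therefore zero. Otherwise their $z$-th powers differ by at most $z\xi\theta_p^z=\epsilon'\cost(p,A)$.
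\end{proof}

\section{Proof of the Net Theorem}\label{sec:net}

Put $L=\alpha c_2c_4$. By (1) and (2), the ends of every edge of $G$ are joined in $H$ by a path of weight at most $L$. For a ball $B=B(p,t)=\{v\in V:\dist(p,v)\le t\}$, given by its center and radius, we write $B^+=B(p,t+L)$.

\subsection{Small Scales}

\begin{lemma}\label{lem:grid}
If $0<\xi\le1/2$ and $0<\xi\theta\le2L$, then every ball $B(p,\theta)$ can be partitioned into $\Oh(\xi^{-2})$ pieces of diameter at most $\xi\theta$.
\end{lemma}
\begin{proof}
Summing $c_3|uv|\le w(uv)$ along shortest paths shows that the ball is mapped into a disk of radius $\theta/c_3$. Let $\kappa=\min\{c_1/(2L),1/c_4\}$, and take a square grid whose cells have diameter $\kappa\xi\theta\le c_1$. The disk meets $\Oh(\xi^{-2})$ cells. Two vertices in one cell are joined by an edge of weight at most $c_4\kappa\xi\theta\le\xi\theta$.
\end{proof}

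\subsection{Large Scales}\label{sec:large}

We use the non-planarity of $K_5$ in the following form, which is also a consequence of the Hanani--Tutte theorem.

\begin{proposition}[van Kampen--Flores; see {\cite[Chapter 5]{Mat}}]\label{prop:k5}
Under every continuous map from $K_5$ to the plane, some two edges without a common end have intersecting images.
\end{proposition}

\begin{definition}
Let $B_1,\dots,B_n$ be balls. A set $U\subseteq V$ \emph{shatters} $I\subseteq\{1,\dots,n\}$ if for each $J\subseteq I$ some vertex of $U$ lies in $B_i$ for all $i\in J$ and outside $B_i^+$ for all $i\in I\setminus J$.
\end{definition}

\begin{lemma}\label{lem:five}
No set of five indices is shattered by $V$.
\end{lemma}
\begin{proof}
Suppose that $\{1,\dots,5\}$ is shattered, and write $B_i=B(p_i,t_i)$. For each pair $\{i,j\}$, choose a vertex $s_{ij}\in B_i\cap B_j$ that lies outside the other three enlarged balls. Take shortest paths of $G$ from $s_{ij}$ to $p_i$ and to $p_j$, and replace each of their edges by a path of weight at most $L$ in $H$. This gives a walk in $H$ from $p_i$ through $s_{ij}$ to $p_j$. A vertex $x$ on the half between $p_i$ and $s_{ij}$ lies on the shortest path or on the replacement of one of its edges. Therefore
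\begin{equation}\label{eq:detour}
\dist(p_i,x)+\dist(x,s_{ij})\le\dist(p_i,s_{ij})+L\le t_i+L .
\end{equation}

In a plane drawing of $H$, the ten walks define a continuous map from $K_5$ to the plane. By Proposition~\ref{prop:k5}, the walks of two disjoint pairs meet, and hence share a vertex $x$. After renaming, $x$ lies on the half between $p_1$ and $s_{12}$ and on the half between $p_3$ and $s_{34}$. The triangle inequality through $x$ and two applications of \eqref{eq:detour} give
\begin{equation}\label{eq:exchange}
\dist(p_1,s_{34})+\dist(p_3,s_{12})\le(t_1+L)+(t_3+L).
\end{equation}
This is impossible, since $s_{34}\notin B_1^+$ and $s_{12}\notin B_3^+$.
\end{proof}

The next lemma is the argument of \cite{AHHM}, phrased for balls.

\begin{lemma}\label{lem:halving}
For any balls $B_1,\dots,B_n$, the set $V$ can be partitioned into at most $(n+1)^{1+4\log(n+1)}$ classes so that, for all $i$, each class that meets $B_i$ is contained in $B_i^+$.
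\end{lemma}
\begin{proof}
Call a set of vertices \emph{good} if for each $i$ it is disjoint from $B_i$ or contained in $B_i^+$. Subsets of good sets are good, so it is enough to cover $V$ by good sets.

Let $\phi(U)$ be the number of index sets shattered by $U$. Every nonempty $U$ shatters $\emptyset$, and $\phi(V)\le(n+1)^4$ by Lemma~\ref{lem:five}. For each $i$,
\[
\phi(U\cap B_i)+\phi(U\setminus B_i^+)\le\phi(U).
\]
Indeed, neither set on the left shatters an index set containing $i$. If one of them shatters $I$, then so does $U$, and if both do, then $U$ also shatters $I\cup\{i\}$. So one of the two sets, say $U_i$, satisfies $\phi(U_i)\le\phi(U)/2$. The remainder $U\setminus(U_1\cup\dots\cup U_n)$ is good.

It follows by induction on $j$ that every $U$ with $\phi(U)<2^j$ is covered by at most $(n+1)^j$ good sets. For $j=0$ the set $U$ is empty. For $j\ge1$, the remainder and the covers of $U_1,\dots,U_n$ make at most $1+n(n+1)^{j-1}\le(n+1)^j$ sets. Now take $U=V$ and $j=1+\lfloor4\log(n+1)\rfloor$.
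\end{proof}

\noindent\textbf{Why the margin is needed.} Place distinct points $p_1,\dots,p_n$ in $[0,1/4]$ and distinct points $s_I$, for $I\subseteq\{1,\dots,n\}$, in $[3/4,1]$. Let $\beta$ be the smallest gap between two points. In the complete graph on these points, give the edge $p_is_I$ weight $1$ if $i\in I$ and weight $1+\beta$ otherwise. Give all other edges their Euclidean length. The weights form a metric and satisfy $|uv|\le w(uv)\le3|uv|$. In every induced subgraph, the left-to-right path is a planar $3$-spanner. So all hypotheses of \cite{BFI} hold, yet the balls $B(s_I,1)$ cut out every subset of $\{p_1,\dots,p_n\}$.

\subsection{Combining the Scales}

\begin{proof}[Proof of Theorem~\ref{thm:net}]
We partition $V$ into $\exp(\Oh(\log^2(m/\xi)))$ classes so that, for all $i$ and all $s,s'$ in one class,
\begin{equation}\label{eq:goal}
\dist(p_i,s)<\theta_i\quad\Longrightarrow\quad\dist(p_i,s')\le\dist(p_i,s)+\xi\theta_i .
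\end{equation}
By symmetry, $\dist_{\theta_i}(p_i,s)$ and $\dist_{\theta_i}(p_i,s')$ then differ by at most $\xi\theta_i$. Let $\bbC$ contain one vertex of each class, and let $\rho$ map the class to this vertex. Taking the minimum over $s\in S$ gives the theorem.

Call an index $i$ \emph{large} if $\xi\theta_i\ge2L$, and \emph{small} otherwise. We build one partition for each kind of index and take their common refinement.

\smallskip\noindent\textbf{Large indices.} Apply Lemma~\ref{lem:halving} to the balls $B(p_i,j\xi\theta_i/2)$, where $i$ is large and $1\le j\le\lceil2/\xi\rceil$. There are at most $3m/\xi$ of them, so we get $\exp(\Oh(\log^2(m/\xi)))$ classes. If $i$ is large and $\dist(p_i,s)<\theta_i$, then one of these balls around $p_i$ contains $s$ and has radius $t\le\dist(p_i,s)+\xi\theta_i/2$. Every $s'$ in the class of $s$ satisfies $\dist(p_i,s')\le t+L$, which gives \eqref{eq:goal}.

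\smallskip\noindent\textbf{Small indices.} Order the small indices by nondecreasing $\theta_i$, and cut each of their balls $B(p_i,\theta_i)$ into pieces by Lemma~\ref{lem:grid}. Classify a vertex by the first of these balls that contains it and by its piece in that ball. The vertices in none of the balls form one more class. This makes $\Oh(m/\xi^2)$ classes. If $i$ is small and $\dist(p_i,s)<\theta_i$, then the first ball containing $s$ has radius at most $\theta_i$. Hence the class of $s$ has diameter at most $\xi\theta_i$, which again gives \eqref{eq:goal}.
\end{proof}

\section{Applications to Geometric Intersection Graphs}

The graph families treated in \cite{BFI} can all be handled without constructing a spanner.

\subsection{Weighted Unit Disk and Unit Square Graphs}

Let $V\subseteq\real^2$, and join $u$ and $v$ when $\|u-v\|\le2$. Here $\|\cdot\|$ is the $\ell_2$-norm for a UDG and the $\ell_\infty$-norm for a USG. Give each edge its $\ell_r$-length, for some $1\le r\le\infty$.

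\begin{corollary}
Theorems~\ref{thm:net} and~\ref{thm:coreset} hold for connected $\ell_r$-weighted UDGs and USGs.
\end{corollary}
\begin{proof}
Property (1) holds because all $\ell_r$-norms in the plane are within a factor $2$ of each other. Property (2) was used only for Lemma~\ref{lem:five}, so it suffices to prove that lemma with $L=4$, an upper bound on the edge weights.

Draw the shortest paths in its proof with straight edges. By Proposition~\ref{prop:k5}, after renaming, the path between $p_1$ and $s_{12}$ meets the path between $p_3$ and $s_{34}$ at a point $y$ of the plane. Edges have $\|\cdot\|$-length at most $2$, so each of the two paths has a vertex within $\|\cdot\|$-distance $1$ of $y$. These two vertices are equal or adjacent, and so are at distance at most $L$ in the graph. Switching between the paths at these vertices gives \eqref{eq:exchange}, and the same contradiction.
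\end{proof}

\subsection{Unweighted Unit Disk Graphs}

For the hop metric of a UDG, the result in \cite{BFI} assumes bounded degree. This assumption can be dropped, because the balls of this metric are known to have VC-dimension at most $4$ \cite{ACM,DKP,CGL}. (A bound nearly linear in $k$ thus also follows from \cite{CDRSS}.)

To see this in our setting, take $L=0$. By the usual duality argument, no $32$ balls are shattered by $V$. Otherwise, index them by the subsets of $\{1,\dots,5\}$, and for each $j\le5$ choose a vertex lying in exactly those balls whose index contains $j$. The balls would then cut out every subset of these five vertices. So Lemma~\ref{lem:halving} holds with $31$ in place of $4$. As $L=0$, all indices in the proof of Theorem~\ref{thm:net} are large, and Lemma~\ref{lem:grid} is not needed. Hence Theorems~\ref{thm:net} and~\ref{thm:coreset} hold for all connected unweighted UDGs.

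\section{Conclusion and Open Questions}

The coresets of \cite{BFI} exist for two reasons: small balls have small nets, and five balls cannot be shattered with a constant margin. Planarity enters only through one crossing in a drawing of $K_5$.

The factor $\log^2k$ comes from the quasi-polynomial count in Lemma~\ref{lem:halving}. Does the Net Theorem hold with $|\bbC|$ polynomial in $m/\xi$? The same sampling proof would then give coresets of size $\Oh(k\log k)$ for fixed $\epsilon$, $\delta$, and $z$. We have also not optimized the exponent of $1/\epsilon$. For $k$-median in planar graphs it is $2$, up to logarithmic factors \cite{CDRSS}, and it is natural to ask for the same under (1) and (2).

\end{document}
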